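\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\nt}{\lfloor nt\rfloor}

\title{A L\'evy--It\^o Classification for Ranges of Random Walks\\
and Extremal Processes in Spaces of Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
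\maketitle

\begin{abstract}
We determine all Gromov--Hausdorff limits of the ranges of random walks
with i.i.d.\ steps in $\R^d$ with the $\ell_p$-metric, when the dimension
and the law of a step depend arbitrarily on the number of steps. No moment,
regular variation or orthogonality condition is imposed. For
$1\leq p<\infty$, the ranges are tight as soon as the norm of the endpoint
is tight. The $p$th power of every limiting metric is the sum of two terms:
the increment of a subordinator, and the conditional $p$th moment of the
increment of a mixture of real L\'evy processes, given a Brownian and
Poisson noise shared by all coordinates. Every such metric occurs. A
parallel classification holds for coordinatewise maxima which do not move
instantly at time zero. For $p=\infty$, and thus for arbitrary norms, the
limits of random walks are described by exchangeable random seminorms. If
the steps are small, these are suprema of Wiener integrals shifted by
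non-random sublinear functionals.
\end{abstract}

\section{Introduction}

For each $n\geq1$, let $X_{n,1},X_{n,2},\dots$ be independent copies of a
random vector $X_n$ in $\R^d$, and put
\begin{equation}\label{eq:sum}
  S_n(t)=X_{n,1}+\cdots+X_{n,\nt},\qquad t\geq0.
\end{equation}
When $d$ is fixed, the possible limits of $S_n$ are the L\'evy processes,
and the L\'evy--It\^o decomposition lists their ingredients. We obtain the
corresponding list when $d=d(n)$ is arbitrary. Since there is no longer a
common state space, the object of study is the range
\begin{equation}\label{eq:range}
  \bK_n=\{S_n(t):0\leq t\leq1\}
\end{equation}
with the $\ell_p$-metric, regarded as a random element of the
Gromov--Hausdorff space \cite{BBI}.

This setting was introduced by Kabluchko and Marynych \cite{KM}. For $p=2$
and centred steps with uncorrelated, individually negligible coordinates,
they showed under a uniform integrability condition that the normalised
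range converges to the Wiener spiral $([0,1],|t-s|^{1/2})$. Jin \cite{Jin}
obtained the same limit, up to a constant, for every finite $p$, assuming
uncorrelated identically distributed coordinates with $2p$ moments.
Set-indexed versions are due to Jin, Marynych and Molchanov \cite{JMM}. For
heavy-tailed, asymptotically orthogonal steps in $\ell_2$, Kabluchko,
Marynych and Raschel \cite{KMR} found a random limit, the crinkled
subordinator. Jin and Molchanov \cite{JM}, whose paper is our starting
point, obtained its $\ell_p$ version both for sums and for coordinatewise
maxima. They assume a regular variation property, that the large
coordinates of different steps do not overlap, and that small steps are
negligible.

Each of these theorems gives sufficient conditions for one type of limit,
and in each the conditions are designed to remove the interaction between
coordinates or between steps. We ask what the limit can be without such
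conditions. For $1\leq p<\infty$ the answer is that the limiting distance
$\rho$ between the positions at times $s\leq t$ always has the form
\begin{equation}\label{eq:intro}
  \rho(s,t)^p=\E\big[\,|Z(t)-Z(s)|^p\;\big|\;\text{common noise}\,\big]
  +\tau(t)-\tau(s).
\end{equation}
Here $Z$ is the path of a randomly sampled coordinate. It is a mixture of
real L\'evy processes, driven partly by a noise of its own and partly by
Brownian motions and a Poisson process which are common to all coordinates.
The subordinator $\tau$ is driven by the same Poisson process and accounts
for the coordinates that are too rare to be sampled. Conversely, every
metric \eqref{eq:intro} is a limit, however slowly the dimension grows.
Finite-dimensional L\'evy processes, the Wiener spiral and crinkled
subordinators are special cases. The same result holds for maxima, with
extremal processes in place of L\'evy processes.

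The case $p=\infty$ contains all norms, because every finite-dimensional
normed space embeds almost isometrically into some $\ell_\infty^d$. Here we
characterise tightness and the class of limits of random walks. For walks
with small steps we obtain an explicit formula, which is a form of
Donsker's theorem valid in any sequence of normed spaces.

The main difficulty is that the coordinates have no symmetry and no common
scale. We first construct a probability measure on the set of coordinates
under which all of them obey the same bounds. Sampling from this measure
creates an exchangeable array, to which the Aldous--Hoover theorem
\cite{Aldous} applies. We then show that the whole mass missed by sampling
lies on coordinates hit by a single large step. Several ideas are borrowed.
The separation into a uniformly integrable and a disjointly supported part
goes back to Kadec and Pe\l czy\'nski \cite{KP}, and exchangeability was
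used to study subspaces of $L_1$ by Dacunha-Castelle and Krivine
\cite{DCK}. The Gaussian part is treated by a spectral argument of the kind
used for the Dovbysh--Sudakov theorem \cite{DS,Panchenko}. Common and
private noises also appear in Kallenberg's representations of exchangeable
sheets and random measures \cite[Chapters~8, 9]{Kal05}. For $p=\infty$ we
replace the supremum over a small cluster by one variable plus a constant,
and choose the clusters by the majorising measure theorem. This device was
used for a single Gaussian supremum by De, Nadimpalli, O'Donnell and
Servedio \cite{DNOS}, and the constants are related to the oscillation
function of It\^o and Nisio \cite{IN}.

Section~\ref{sec:results} defines the limits and states the results.
Section~\ref{sec:tight} contains tightness estimates, and the two main
theorems are proved in Sections~\ref{sec:finite} and~\ref{sec:infty}.
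Examples are given in Section~\ref{sec:examples}. The appendices contain
two elementary lemmas and the statements of the quoted theorems.

\section{Limits of random walks and extremal processes}
\label{sec:results}

\subsection{The two schemes}

As in \cite{JM}, we speak of the \emph{random walk scheme} if $S_n$ is
given by \eqref{eq:sum}, and of the \emph{maximum scheme} if $X_n$ has
nonnegative coordinates and the sum is replaced by the coordinatewise
maximum. In both cases $S_n(0)=0$, we call $S_n$ a walk, and $\bK_n$ is
given by \eqref{eq:range}. Normalising constants are absorbed into $X_n$.
The norm of $\ell_p$ or $L_p$ is written $\|\cdot\|$, the Lebesgue measure
is $\lambda$, and
\[
  Q=\mathbb{Q}\cap[0,1],\qquad \kappa(y)=\max(-1,\min(y,1)).
\]
The letter $C$ denotes constants which do not depend on $n$ or on the index
of a coordinate. We use two conditions.
\begin{enumerate}
\item[(T1)] The random variables $\sup_{t\leq1}\|S_n(t)\|$, $n\geq1$, are
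  tight.
\item[(T2)] For each $\eps>0$, we have $\lim_{\delta\downarrow0}\limsup_n
  \P\{\sup_{t\leq\delta}\|S_n(t)\|>\eps\}=0$.
\end{enumerate}
Condition (T1) says that the diameters of $\bK_n$ are tight, so it holds
whenever the ranges converge. For random walks and finite $p$ it implies
(T2), see Lemma~\ref{le:T2}. For maxima, (T2) is an infinitesimality
assumption. It excludes, for instance, a fixed bounded vector $X_n=X$, for
which the limiting range retains the first few steps themselves.

For compact subsets $K,K'$ of two $L_p$-spaces, let $\Delta_p(K,K')$ be the
infimum of the Hausdorff distances between their images under linear
isometric embeddings of these spaces into a common $L_p$-space. This is the
comparison up to ambient isometries of \cite{JM}, with $L_p$ in place of
$\ell_p$.

\subsection{L\'evy spirals}\label{sec:spirals}

Let $1\leq p<\infty$. The limits are built on two standard probability
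spaces. The space $(\Omega,\P)$ carries the \emph{common noise}. It
consists of a Poisson process $\{(t_i,x_i)\}$ on $[0,1]\times E$ with
intensity $\lambda\otimes\nu$, where $\nu$ is a $\sigma$-finite measure on
a standard Borel space $E$, and of standard Brownian motions
$W_1,W_2,\dots$, all independent. The space $(\Omega',\P')$ carries the
\emph{private noise}. It consists of independent uniform variables
$u,v_1,v_2,\dots$ on $[0,1]$ and a process $L$ such that $(u,L)$ is
independent of $(v_i)$. One may think of $u$ as the type of a coordinate
and of $v_i$ as its response to the $i$th common jump.

Given $c\geq0$ and a measurable $h:E\to[0,\infty)$ with
$\int\kappa(h)\dd\nu<\infty$, define the subordinator
\begin{equation}\label{eq:tau}
  \tau(t)=ct+\sum_{t_i\leq t}h(x_i).
\end{equation}

In the random walk scheme, assume that, conditionally on $u$, $L$ is a real
L\'evy process, whose law may depend on $u$. Let $\sigma:[0,1]\to\ell_2$
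and $f:E\times[0,1]^2\to\R$ be measurable, with
$\int_E\int_0^1\kappa(f(x,u,v))^2\dd v\,\nu(\mathrm{d}x)<\infty$ for each
$u$. Put
\begin{multline}\label{eq:Z}
  Z(t)=L(t)+\sum_{l\geq1}\sigma_l(u)W_l(t)\\
  +\lim_{R\to\infty}\bigg[\sum_{t_i\leq t,\,x_i\in E_R}f(x_i,u,v_i)
  -t\int_{E_R}\int_0^1\kappa(f(x,u,v))\dd v\,\nu(\mathrm{d}x)\bigg],
\end{multline}
where $E_R\uparrow E$ are sets of finite measure. Under $\P\otimes\P'$ and
given $u$, the points $(t_i,x_i,v_i)$ form a Poisson process, so $Z$ is a
well-defined L\'evy process with c\`adl\`ag paths.

In the maximum scheme, assume that $L(t)=\sup\{y_k:s_k\leq t\}$, where,
given $u$, $\{(s_k,y_k)\}$ is a Poisson process with intensity
$\lambda\otimes\Lambda_u$ on $[0,1]\times(0,\infty)$. Let $f\geq0$, and
suppose that $\Lambda_u((\eps,\infty))$ and
$(\nu\otimes\lambda)\{(x,v):f(x,u,v)>\eps\}$ are finite for all $u$ and
$\eps>0$. With $\sup\emptyset=0$, put
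\begin{equation}\label{eq:Zmax}
  Z(t)=L(t)\vee\sup_{t_i\leq t}f(x_i,u,v_i).
\end{equation}

In either scheme, suppose that
\begin{equation}\label{eq:int}
  \E'\sup_{t\leq1}|Z(t)|^p<\infty\qquad\text{$\P$-almost surely},
\end{equation}
where $\E'$ integrates over the private noise only. For fixed common noise,
$Z(t)$ is then a point of $L_p(\P')$. We call
\[
  Y(t)=\big(Z(t),\one_{[0,\tau(t)]}\big)\in L_p(\P')\oplus_pL_p(\R_+),
  \qquad 0\leq t\leq1,
\]
a \emph{L\'evy spiral} of the scheme. It is a random curve defined on
$\Omega$, and
\[
  \|Y(t)-Y(s)\|^p=\E'|Z(t)-Z(s)|^p+|\tau(t)-\tau(s)|.
\]
By dominated convergence $Y$ is c\`adl\`ag. Hence its closed range $\bY$ is
compact and equals the closure of $\{Y(t):t\in Q\}$.

\subsection{Main results}

\begin{theorem}\label{th:finite}
Let $1\leq p<\infty$. Assume \textup{(T1)} and, in the maximum scheme, also
\textup{(T2)}. Then every subsequence has a further subsequence along which
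the following statements hold for some L\'evy spiral $Y$ of the scheme.
\begin{enumerate}
\item[(I)] The norms of all finite linear combinations of $S_n(t)$,
  $t\in Q$, converge jointly in distribution to the norms of the same
  combinations of $Y(t)$.
\item[(II)] There is a coupling under which $\Delta_p(\bK_n,\bY)\to0$ in
  (outer) probability.
\item[(III)] $\bK_n\dto\bY$ in the Gromov--Hausdorff metric.
\end{enumerate}
Conversely, for every L\'evy spiral $Y$ and every sequence $d(n)\to\infty$,
there are random vectors $X_n$ in $\R^{d(n)}$ such that \textup{(T1)},
\textup{(T2)}, \textup{(I)} and \textup{(III)} hold along the whole
sequence.
\end{theorem}

In particular, the limits of ranges of random walks in $\ell_p$ are exactly
the closed ranges of L\'evy spirals, with no assumption on the steps.

\begin{corollary}\label{cor}
Consider the random walk scheme with $1\leq p<\infty$.
\begin{enumerate}
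\item[(i)] The ranges $\bK_n$ are tight if and only if the norms
  $\|S_n(1)\|$ are tight.
\item[(ii)] For $p=2$, the limits are exactly the closed ranges of
  $(A(t),\one_{[0,\tau(t)]})\in\ell_2\oplus_2L_2(\R_+)$, where $(A,\tau)$
  is a L\'evy process in $\ell_2\times\R$ with nondecreasing $\tau$.
\item[(iii)] A limit whose diameter is bounded by a constant is non-random.
  The non-random limits are exactly the spaces given by $[0,1]$ with the
  pseudometric
  \[
    \rho(s,t)=\big(c|t-s|+\E'|L(|t-s|)|^p\big)^{1/p},
  \]
  where $c\geq0$ and $L$ is a mixture of real L\'evy processes with
  $\E'\sup_{t\leq1}|L(t)|^p<\infty$.
\item[(iv)] The space $([0,1],|t-s|^H)$, $0<H\leq1$, is a limit if and only
  if $H\geq1/\max(p,2)$.
\end{enumerate}
\end{corollary}

We turn to random walks with $p=\infty$. Let $\sG$ be the real linear span
of the functions $\one_{(s,t]}$ with rational $0\leq s<t<\infty$. For
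$g\in\sG$, write $S_n[g]=\sum_ig(i/n)X_{n,i}$. A \emph{rearrangement} is a
map $\varphi$ of $(0,\infty)$ which, for some $m$, permutes finitely many of
the intervals $((i-1)/m,i/m]$ by translations. A random seminorm $\sN$ on
$\sG$ is called a \emph{L\'evy seminorm} if
\begin{enumerate}
\item[(a)] $g\mapsto\sN(g\circ\varphi)$ has the law of $\sN$ for every
  rearrangement $\varphi$;
\item[(b)] for each rational $t$, the restrictions of $\sN$ to functions
  supported by $(0,t]$ and by $(t,\infty)$ are independent;
\item[(c)] $\sN(\one_{(0,t]})\to0$ in probability as $t\downarrow0$.
\end{enumerate}
Its range is the completion of $Q$ under the pseudometric
$\sN(\one_{(s,t]})$, with points at distance zero identified.

\begin{theorem}\label{th:infty}
Consider the random walk scheme with $p=\infty$.
\begin{enumerate}
\item[(I)] The ranges $\bK_n$ are tight if and only if \textup{(T1)} and
  \textup{(T2)} hold.
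\item[(II)] In this case, every subsequence has a further subsequence along
  which the norms $\|S_n[g]\|$, $g\in\sG$, converge jointly in distribution
  to a L\'evy seminorm $\sN$, and $\bK_n$ converges in distribution to the
  range of $\sN$. Every L\'evy seminorm is such a limit, for any prescribed
  $d(n)\to\infty$.
\item[(III)] A L\'evy seminorm is such a limit for walks with
  $\max_{i\leq n}\|X_{n,i}\|\to0$ in probability if and only if it can be
  represented as
  \begin{equation}\label{eq:sup}
    \sN(g)=\sup_{k\geq1}\Big(\int g\dd B_k+\Phi_k(g)\Big),\qquad g\in\sG.
  \end{equation}
  Here $(B_k)$ are jointly Gaussian and centred, with
  $\E B_k(s)B_l(t)=c_{kl}\min(s,t)$, and $\Phi_k:\sG\to\R$ are non-random
  sublinear functionals invariant under rearrangements.
\end{enumerate}
\end{theorem}

The parameters in \eqref{eq:Z}, \eqref{eq:Zmax} and \eqref{eq:sup} are not
determined by the limit. For example, for $p=2$ a private Brownian motion
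and a drift of $\tau$ give the same metric. We do not describe which
parameters are equivalent, and we do not treat maxima with $p=\infty$.

\section{Tightness of ranges}\label{sec:tight}

In this section $p\in[1,\infty]$ and both schemes are allowed. If $*$
denotes the operation of the scheme, then
\begin{equation}\label{eq:star}
  \|a*a'-a\|\leq\|a'\|.
\end{equation}
The first lemma is the usual argument of Hoffmann-J\o rgensen.

\begin{lemma}\label{le:HJ}
If \textup{(T1)} holds and $\|X_n\|\leq K$ for all $n$, then every moment
of $\sup_{t\leq1}\|S_n(t)\|$ is bounded in $n$.
\end{lemma}
\begin{proof}
Choose $s$ such that the supremum exceeds $s$ with probability at most
$1/2$. When the norm first exceeds $l(s+K)$, it is at most $l(s+K)+K$. By
\eqref{eq:star}, it can later exceed $(l+1)(s+K)$ only if the walk formed
by the subsequent steps exceeds $s$ in norm. Hence the supremum exceeds
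$l(s+K)$ with probability at most $2^{-l}$.
\end{proof}

\begin{lemma}\label{le:T2}
Under \textup{(T1)}, $\sup_nn\P\{\|X_n\|>s\}\to0$ as $s\to\infty$. Under
\textup{(T2)}, this supremum is finite for each $s>0$. In the random walk
scheme with $p<\infty$, \textup{(T1)} implies \textup{(T2)}, and, with
$q=\max(p,2)$,
\begin{equation}\label{eq:small}
  \P\Big\{\sup_{t\leq\delta}\|S_n(t)\|>\eps\Big\}
  \leq\delta+C\delta\eps^{-q},\qquad 0<\delta\leq1.
\end{equation}
\end{lemma}
\begin{proof}
The first two claims follow from
\[
  \P\Big\{\sup_{t\leq\delta}\|S_n(t)\|>s/2\Big\}
  \geq1-\exp\big(-\lfloor n\delta\rfloor\P\{\|X_n\|>s\}\big).
\]
For the last one, choose $K$ with $n\P\{\|X_n\|>K\}\leq1$ for all $n$, and
replace the steps of norm greater than $K$ by zero. The new walk $S_n'$
differs from $S_n$ on $[0,\delta]$ with probability at most $\delta$. It
satisfies (T1), since the number and the largest norm of the removed steps
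are tight. Lemma~\ref{le:HJ} gives $\E\sup_{t\leq1}\|S'_n(t)\|^q\leq C$,
and so $\|\E S_n'(t)\|\leq Ct$. If $n\delta\geq1$, the first $n$ steps
contain at least $1/(2\delta)$ disjoint blocks of length
$\lfloor n\delta\rfloor$. The cotype inequality \eqref{eq:cotype} for the
centred block sums yields
$\E\|S_n'(\delta)-\E S_n'(\delta)\|^q\leq C\delta$. By Doob's inequality,
$\E\sup_{t\leq\delta}\|S'_n(t)\|^q\leq C\delta$, which proves
\eqref{eq:small}.
\end{proof}

\begin{lemma}\label{le:grid}
Assume \textup{(T2)}. Then, for every $\eps>0$,
\begin{equation}\label{eq:grid}
  \lim_{m\to\infty}\limsup_{n\to\infty}\P\Big\{\sup_{t\in Q}
  \min_{0\leq l\leq m}\|S_n(t)-S_n(l/m)\|>2\eps\Big\}=0.
\end{equation}
If the distances $\|S_n(t)-S_n(s)\|$, $s,t\in Q$, converge jointly in
distribution to $\rho(s,t)$, then the completion of $(Q,\rho)$ is almost
surely compact and is the limit in distribution of $\bK_n$.
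\end{lemma}
\begin{proof}
Let $\vartheta_0=0$, and let $\vartheta_{l+1}$ be the first $k>\vartheta_l$
with $\|X_{n,\vartheta_l+1}*\cdots*X_{n,k}\|>\eps$. These times form a
renewal process, possibly terminating. By (T2),
$\limsup_n\P\{\vartheta_1\leq n\delta\}\to0$ as $\delta\downarrow0$. In
particular, for some $\delta_0>0$ and all large $n$, each gap exceeds
$n\delta_0$ with probability at least $1/2$. Therefore
$\limsup_n\P\{\vartheta_M\leq n\}$ is small for large $M$. Given $M$, the
first $M$ gaps all exceed $n/m$ with high probability if $m$ and then $n$
are large. If they do and $\vartheta_M>n$, then every nonempty interval
$[\vartheta_l/n,\vartheta_{l+1}/n)\cap[0,1]$ contains a multiple of $1/m$.
By \eqref{eq:star}, the oscillation of $S_n$ on such an interval is at most
$2\eps$. This proves \eqref{eq:grid}.

By the Portmanteau theorem, $\rho$ satisfies the analogue of
\eqref{eq:grid}, so $(Q,\rho)$ is almost surely totally bounded. For fixed
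$m$, the spaces $\{S_n(l/m):0\leq l\leq m\}$ converge in distribution. Now
apply \cite[Theorem~3.2]{Bil}.
\end{proof}

\section{Proof of Theorem~\ref{th:finite}}\label{sec:finite}

Until Section~\ref{sec:converse} we assume (T1) and (T2), as we may by
Lemma~\ref{le:T2}. We pass to subsequences without changing notation.

\subsection{Change of density}

The following lemma parametrises the steps roughly in decreasing order of
their norms and brings all coordinates to the same scale. Put
$D_n=\{1,\dots,d(n)\}$.

\begin{lemma}\label{le:density}
There are probability measures $\pi_n$ on $D_n$ with full support, Borel
functions $F_n:(0,\infty)\times D_n\to\R$ vanishing for $x>n$, a finite
nonincreasing function $r$ on $(0,\infty)$ with $r(\infty)=0$, and a number
$b_0\geq1$ with the following properties. If $\xi$ is uniform on $(0,n]$,
then $(\pi_n(j)^{1/p}F_n(\xi,j))_{j\in D_n}$ has the law of $X_n$. For all
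$n$, $x$ and $j$,
\begin{gather}
  \|F_n(x,\cdot)\|_{L_p(\pi_n)}\leq r(x),\label{eq:row}\\
  \int_0^\infty\frac{|F_n(x,j)|^p}{(1+r(x))^p}\one_{|F_n(x,j)|>b_0}\dd x
  \leq C.\label{eq:col}
\end{gather}
In the random walk scheme, moreover,
\begin{equation}\label{eq:col2}
  \Big|\int_0^\infty\kappa(F_n(x,j))\dd x\Big|
  +\int_0^\infty\kappa(F_n(x,j))^2\dd x\leq C.
\end{equation}
\end{lemma}
\begin{proof}
Let $r(x)=\inf\{s\geq0:\sup_nn\P\{\|X_n\|>s\}\leq x/2\}$. This function is
finite and tends to zero by Lemma~\ref{le:T2}. The quantile transform
couples $X_n$ with a uniform variable $U$ on $(0,n]$ so that
$\|X_n\|\leq r(2U)$. On each nonempty interval
$I=(2^k,2^{k+1}]\cap(0,n]$, $k\in\mathbb{Z}$, choose a Borel map into the
ball of radius $r(2^{k+1})$ which carries the uniform law to the law of
$X_n$ given $U\in I$. Together they form a map $\tilde F_n$ with
$\|\tilde F_n(x)\|\leq r(x)$. We may assume that
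$X_{n,i}=\tilde F_n(\xi_i)$ for independent uniform $\xi_i$ on $(0,n]$.

Let $S_n^\circ$ be the walk with steps $X_{n,i}\one_{\xi_i>1}$. It
satisfies (T1), since the expected number of removed steps is one and their
norms are tight. Its steps are bounded by $r(1)$, so
$\E\|S_n^\circ(1)\|^p\leq C$ by Lemma~\ref{le:HJ}. The weights
\[
  w_{n,j}=\frac1{d(n)}+\E|S^\circ_{n,j}(1)|^p
  +\int_0^1\frac{|\tilde F_{n,j}(x)|^p}{(1+r(x))^p}\dd x
\]
thus satisfy $\sum_jw_{n,j}\leq C$. Let $\pi_n$ be proportional to these
weights and $F_n(x,j)=\pi_n(j)^{-1/p}\tilde F_{n,j}(x)$. The contribution
of $x\leq1$ to \eqref{eq:col} and \eqref{eq:col2} is then bounded.

Fix $j$, and put $\zeta_i=F_n(\xi_i,j)\one_{\xi_i>1}$. By construction,
$\E|\zeta_1*\cdots*\zeta_n|^p\leq C$. For sums this gives
$|n\E\zeta_1|\leq C$ and, by the Marcinkiewicz--Zygmund inequality,
$\E(\sum_i\zeta_i^2)^{p/2}\leq C$. Thus $\E\max_i|\zeta_i|^p\leq C$ in both
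schemes. Choose $b_0\geq1$ such that
$\P\{\max_i|\zeta_i|>b_0\}\leq1/2$ for all $n$ and $j$. Considering the
events that exactly one $|\zeta_i|$ exceeds $b_0$, we get
\[
  \E\max_i|\zeta_i|^p\geq\frac n2\,\E|\zeta_1|^p\one_{|\zeta_1|>b_0},
\]
which proves \eqref{eq:col}. For sums, $\E\exp(-\sum_i\kappa(\zeta_i)^2)$
is bounded away from zero and is at most $\exp(-n\E\kappa(\zeta_1)^2/2)$.
Hence $n\E\kappa(\zeta_1)^2\leq C$. Finally,
\[
  |n\E\kappa(\zeta_1)|\leq|n\E\zeta_1|+b_0n\E\kappa(\zeta_1)^2
  +n\E|\zeta_1|^p\one_{|\zeta_1|>b_0}\leq C.\qedhere
\]
\end{proof}

Rescaling of coordinates by positive factors commutes with sums and maxima.
From now on we therefore regard $S_n(t)=S_n(t,\cdot)$ as the walk in
$L_p(\pi_n)$ with steps $F_n(\xi_i,\cdot)$. We denote by $J,J_1,J_2,\dots$
independent coordinates with law $\pi_n$, independent of the steps.

\subsection{Rare coordinates}

By \eqref{eq:col} and Lemma~\ref{le:slow}, along a subsequence there are
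levels $b_n\to\infty$ with
\begin{equation}\label{eq:bn}
  \lim_{b\to\infty}\limsup_{n\to\infty}\E\int_0^\infty
  \frac{|F_n(x,J)|^p}{(1+r(x))^p}\one_{b<|F_n(x,J)|\leq b_n}\dd x=0.
\end{equation}
Let $F_n^>=F_n\one_{|F_n|>b_n}$, and let $N_j$ be the number of $i\leq n$
with $F_n^>(\xi_i,j)\neq0$. For $t\leq1$, define
\begin{gather*}
  H_n(x)=\|F_n^>(x,\cdot)\|^p,\qquad T_n(t)=\sum_{i\leq nt}H_n(\xi_i),\\
  Z_n(t,j)=\one_{N_j=0}\,S_n(t,j),\qquad
  V_n(t,j)=\one_{N_j=1}\sum_{i\leq nt}F_n^>(\xi_i,j).
\end{gather*}
The increments of $V_n$ over disjoint time intervals have disjoint
supports, on which $Z_n$ vanishes. By \eqref{eq:row} and \eqref{eq:col},
\begin{equation}\label{eq:H}
  H_n(x)\leq r(x)^p,\qquad \int_1^\infty H_n(x)\dd x\leq C.
\end{equation}

\begin{lemma}\label{le:split}
The quantities
\[
  \sup_{t\leq1}\|S_n(t)-Z_n(t)-V_n(t)\|,\qquad
  \sup_{t\leq1}\big|\|V_n(t)\|^p-T_n(t)\big|,\qquad \pi_n\{j:N_j\geq1\}
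\]
tend to zero in probability. With $Z_n^*(j)=\sup_{t\leq1}|Z_n(t,j)|$, for
each $\eps>0$,
\begin{equation}\label{eq:UI}
  \lim_{a\to\infty}\limsup_{n\to\infty}
  \P\Big\{\int(Z_n^*)^p\one_{Z_n^*>a}\dd\pi_n>\eps\Big\}=0.
\end{equation}
\end{lemma}
\begin{proof}
With probability at least $1-\delta$, all of $\xi_1,\dots,\xi_n$ exceed
$\delta$. It thus suffices to prove the lemma with $F_n$ replaced by
$F_n\one_{x>\delta}$ for a fixed $\delta\in(0,1)$. After this change the
denominators in \eqref{eq:col} and \eqref{eq:bn} can be dropped, and
\eqref{eq:col2} remains valid for sums.

Let $U_j(b)$ be the supremum over $t\leq1$ of the absolute value of the
real walk with steps $F_n(\xi_i,j)\one_{|F_n(\xi_i,j)|\leq b}$. For fixed
$b\geq b_0$, all moments of $U_j(b)$ are bounded uniformly in $n$ and $j$.
For maxima this is trivial. For sums, the endpoint has bounded mean and
variance by \eqref{eq:col2}, so Kolmogorov's inequality and
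Lemma~\ref{le:HJ} apply. For large $n$,
\[
  U_j(b_n)\leq U_j(b)+\sum_{i\leq n}|F_n(\xi_i,j)|
  \one_{b<|F_n(\xi_i,j)|\leq b_n}.
\]
By \eqref{eq:col}, the expected number of nonzero terms in this sum is
bounded. Lemma~\ref{le:sparse} and \eqref{eq:bn} show that its $p$th moment
at $j=J$ vanishes as $n\to\infty$ and then $b\to\infty$. Hence the
variables $U_J(b_n)^p$ are uniformly integrable. Since
$Z_n^*(j)\leq U_j(b_n)$, we obtain \eqref{eq:UI}.

Next, $\E N_j\leq Cb_n^{-p}$ by \eqref{eq:col}, so $\P\{N_J\geq1\}\to0$.
Put $\Gamma_j=\one_{N_j\geq2}\sum_{i\leq n}|F_n^>(\xi_i,j)|$.
Lemma~\ref{le:sparse} gives $\E\Gamma_j^p\leq Cb_n^{-p}$. In both schemes,
\[
  |S_n(t,j)-Z_n(t,j)-V_n(t,j)|\leq\one_{N_j\geq1}U_j(b_n)+\Gamma_j,
\]
and $0\leq T_n(t)-\|V_n(t)\|^p\leq\int\Gamma_j^p\,\pi_n(\mathrm{d}j)$. By
uniform integrability, $\E\one_{N_J\geq1}U_J(b_n)^p\to0$, and the claims
follow.
\end{proof}

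\subsection{Sampled coordinates}

The next lemma is the core of the proof. It is stated for general functions
$G_n$ and $K_n$ so that it applies to both schemes.

\begin{lemma}\label{le:sample}
Let $G_n:(0,\infty)\times D_n\to\R$ be Borel functions with
$|G_n|\leq|F_n|$ such that \eqref{eq:col2} holds with $G_n$ in place of
$F_n$. Let $K_n:D_n\to\R$ be such that $K_n(J)$ is tight. Put
$\Sigma_n(t,j)=\sum_{i\leq nt}G_n(\xi_i,j)$. Then there are a subsequence,
processes $\tau$ and $Z$ of the form \eqref{eq:tau} and \eqref{eq:Z}, and a
measurable function $K$ such that, for every $m$,
\[
  \big(T_n,(\Sigma_n(\cdot,J_k),K_n(J_k))_{k\leq m}\big)\dto
  \big(\tau,(Z_k,K(u_k))_{k\leq m}\big),
\]
with the Skorokhod topology for the paths. Here $(u_k,Z_k)$ are copies of
$(u,Z)$ with the same common noise and independent private noises.
\end{lemma}
\begin{proof}
Write $\kappa_n(x,j)=\kappa(G_n(x,j))$. Treating $x\leq\delta$ and
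$x>\delta$ separately, we see from \eqref{eq:col} that
\begin{equation}\label{eq:tail}
  \sup_{n,j}\lambda\{x:|G_n(x,j)|>b\}\to0\quad\text{as }b\to\infty.
\end{equation}
By Lemma~\ref{le:slow}, \eqref{eq:col2} and \eqref{eq:H}, we may choose
$R_n\to\infty$ such that
\begin{equation}\label{eq:Rn}
  \lim_{R\to\infty}\limsup_{n\to\infty}
  \int_R^{R_n}\big(H_n(x)+\E\kappa_n(x,J)^2\big)\dd x=0.
\end{equation}
We may also assume that $\int_{R_n}^\infty H_n\dd x\to c$. The steps with
$x\leq R_n$ will produce the common jumps, and those with $x>R_n$ the
Gaussian part and the private jumps.

\emph{Step 1: labels of coordinates.} Let
$\beta_n(j)=\int_0^\infty\kappa_n(x,j)\dd x$. Let $\gamma_{n,j}$ be the
image of the measure $\kappa_n(x,j)^2\one_{x>R_n}\dd x$ under
$x\mapsto G_n(x,j)$. By \eqref{eq:col2} and \eqref{eq:tail}, these numbers
and measures lie in fixed compact sets, where measures carry the weak
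topology. The kernel
\[
  a_n(j,j')=\int_{R_n}^\infty\kappa_n(x,j)\kappa_n(x,j')\dd x
\]
is nonnegative definite, and $a_n(j,j)\leq C$. Its spectral decomposition
is $a_n(j,j')=\sum_l\sigma_{n,l}(j)\sigma_{n,l}(j')$, where the functions
$\sigma_{n,l}$ are orthogonal in $L_2(\pi_n)$, with nonincreasing squared
norms $\mu_{n,l}$. Since $\sum_l\mu_{n,l}\leq C$,
\begin{equation}\label{eq:spec}
  \E\Big(\sum_{l>M}\sigma_{n,l}(J_1)\sigma_{n,l}(J_2)\Big)^2
  =\sum_{l>M}\mu_{n,l}^2\leq C^2/M.
\end{equation}
The sequences $\sigma_n(j)=(\sigma_{n,l}(j))_{l\geq1}$ lie in a fixed
closed ball of $\ell_2$, which is compact under coordinatewise convergence.
Hence the label $\mathsf{l}_n(j)=(\beta_n(j),\gamma_{n,j},\sigma_n(j),
K_n(j))$ is tight at $j=J$.

\emph{Step 2: the limiting array.} Let $\eta_1,\eta_2,\dots$ be independent
standard exponential variables, independent of $(J_k)$. The arrays
\[
  \Big(\big(\eta_i,H_n(\eta_i)\big),\;G_n(\eta_i,J_k),\;
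  \mathsf{l}_n(J_k)\Big)_{i,k\geq1}
\]
are tight, so they converge in distribution along a subsequence. They are
separately exchangeable and dissociated, and both properties pass to the
limit. By Theorem~\ref{th:AH}, the limit can be written as
\[
  \Big(\big(\eta(x_i'),h(x'_i)\big),\;f(x'_i,u_k,v_{ik}),\;
  \big(\beta(u_k),\gamma_{u_k},\sigma(u_k),K(u_k)\big)\Big)_{i,k\geq1}
\]
with independent uniform variables $x'_i,u_k,v_{ik}$. Indeed, the first
component does not change with $k$, so by Fubini's theorem it is a function
of $x'_i$ alone. The same argument applies to the third component. Put
$E=[0,1]$, $\nu(\mathrm{d}x)=e^{\eta(x)}\dd x$ and $E_R=\{\eta\leq R\}$.
Then $\nu(E_R)=R$.

Let $\chi$ be a bounded continuous function on $\R_+\times\R^m$. Write
\begin{align*}
  \chi_n(x)&=\chi\big(H_n(x),G_n(x,J_1),\dots,G_n(x,J_m)\big),\\
  \bar\chi(x)&=\int_{[0,1]^m}
  \chi\big(h(x),f(x,u_1,v_1),\dots,f(x,u_m,v_m)\big)\dd v.
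\end{align*}
Then, jointly with the labels and for finitely many $\chi$ and $R$ at once,
\begin{equation}\label{eq:LLN}
  \int_0^R\chi_n(x)\dd x\dto\int_{E_R}\bar\chi\dd\nu.
\end{equation}
To see this, consider the average
$M^{-1}\sum_{i\leq M}e^{\eta_i}\one_{\eta_i\leq R}\chi_n(\eta_i)$ and its
counterpart in the limiting array. They approximate the two sides of
\eqref{eq:LLN} in $L_2$ within $e^R\sup|\chi|/\sqrt M$, and the average is
an almost surely continuous function of the array. Taking expectations in
\eqref{eq:LLN} and letting $R\to\infty$ gives
\begin{equation}\label{eq:levy}
  \int_E\Big(\kappa(h(x))+\iint\kappa(f(x,u,v))^2\dd u\dd v\Big)
  \nu(\mathrm{d}x)<\infty.
\end{equation}
After a change on a null set of $u$, the functions $h$ and $f$ thus meet
the requirements of \eqref{eq:tau} and \eqref{eq:Z}. Furthermore,
\eqref{eq:spec} shows that, jointly with all of the above,
\begin{equation}\label{eq:gram}
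  a_n(J_k,J_l)\dto\langle\sigma(u_k),\sigma(u_l)\rangle,\qquad k\neq l.
\end{equation}

\emph{Step 3: characteristic exponents.} Fix
$z=(z_0,\dots,z_m)\in\R^{m+1}$ and take
\[
  \chi(w,y)=\exp\Big(\ii z_0w+\ii\sum_{k=1}^mz_ky_k\Big)-1
  -\ii\sum_{k=1}^mz_k\kappa(y_k).
\]
Given $(J_k)$, the process $(T_n,\Sigma_n(\cdot,J_1),\dots,
\Sigma_n(\cdot,J_m))$ is a random walk in $\R^{m+1}$. Its step has
characteristic function $1+\psi_n(z)/n$, where
\[
  \psi_n(z)=\ii\sum_kz_k\beta_n(J_k)+\int_0^\infty\chi_n(x)\dd x.
\]
Since $|\chi(w,y)|\leq C(\kappa(w)+\sum_k\kappa(y_k)^2)$, relations
\eqref{eq:Rn}, \eqref{eq:LLN} and \eqref{eq:levy} show that the integral
over $(0,R_n]$ converges in distribution to $\int_E\bar\chi\dd\nu$.

For the remaining part, let
$\phi_s(y)=(e^{\ii sy}-1-\ii s\kappa(y))/\kappa(y)^2$, with
$\phi_s(0)=-s^2/2$. This function of $y$ is bounded and continuous. Write
each factor $e^{\ii z_ky_k}$, and also $e^{\ii z_0w}$, as one plus a
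remainder, and expand the product. This gives
\begin{multline*}
  \chi(w,y)=\ii z_0w+\sum_k\phi_{z_k}(y_k)\kappa(y_k)^2
  -\sum_{k<l}z_kz_l\kappa(y_k)\kappa(y_l)\\
  +O\Big(w^2+w\sum_k|\kappa(y_k)|
  +\sum_{k\neq l}\kappa(y_k)^2|\kappa(y_l)|\Big),
\end{multline*}
uniformly in $w\geq0$ and $y\in\R^m$. For $x>R_n$ we have
$H_n(x)\leq r(R_n)^p$ and $\E|\kappa_n(x,J)|\leq r(R_n)$. Since the $J_k$
are independent, \eqref{eq:col2} and \eqref{eq:H} bound the expected
integral of the error term over $(R_n,\infty)$ by $C(r(R_n)+r(R_n)^p)$,
which tends to zero. Using \eqref{eq:gram}, we conclude that $\psi_n(z)$
converges in distribution to
\begin{multline*}
  \psi(z)=\ii z_0c+\sum_k\Big(\ii z_k\beta(u_k)
  +\int\phi_{z_k}\dd\gamma_{u_k}\Big)\\
  -\sum_{k<l}z_kz_l\langle\sigma(u_k),\sigma(u_l)\rangle
  +\int_E\bar\chi\dd\nu,
\end{multline*}
jointly for all rational $z$ and jointly with the labels.

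\emph{Step 4: identification.} We have $\operatorname{Re}\psi\leq0$, since
this holds for $\psi_n$. Take $m=2$ and $z=(0,s,-s)$, divide by $s^2$, and
let $s\to\infty$. The jump integrals are $o(s^2)$, so
\[
  \gamma_{u_1}(\{0\})+\gamma_{u_2}(\{0\})
  \geq2\langle\sigma(u_1),\sigma(u_2)\rangle\quad\text{almost surely}.
\]
By continuity, this inequality holds for any two points in the support of
the law of $(\gamma_u(\{0\}),\sigma(u))$ in the separable Hilbert space
$\R\times\ell_2$. Taking the two points equal gives
$\gamma_u(\{0\})\geq\|\sigma(u)\|_2^2$ for almost all $u$. Therefore
\[
  s\mapsto\ii s\beta(u)+\int\phi_s\dd\gamma_u+\tfrac12s^2\|\sigma(u)\|_2^2
\]
is the exponent of a real L\'evy process, which we take as $L$ given $u$.
With these ingredients, $\psi$ is precisely the exponent of the L\'evy
process $(\tau,Z_1,\dots,Z_m)$ given $u_1,\dots,u_m$.

By Skorokhod's representation, assume that the convergence in Step~3 is
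almost sure, and fix an outcome. The endpoints of the conditional random
walks are tight by \eqref{eq:col2}, \eqref{eq:H} and \eqref{eq:tail}. Their
characteristic functions $(1+\psi_n(z)/n)^n$ converge to $e^{\psi(z)}$ for
rational $z$. Hence the endpoints converge in distribution, and so do the
paths by Theorem~\ref{th:Sk}. Averaging over the outcomes completes the
proof.
\end{proof}

\begin{lemma}\label{le:both}
Along a subsequence, there are $\tau$ and $Z$ of the form prescribed for
the scheme in Section~\ref{sec:spirals} such that, for every $m$ and
jointly for $t\in Q$,
\[
  \big(T_n(t),S_n(t,J_1),\dots,S_n(t,J_m)\big)\dto
  \big(\tau(t),Z_1(t),\dots,Z_m(t)\big).
\]
\end{lemma}
\begin{proof}
For sums, apply Lemma~\ref{le:sample} with $G_n=F_n$, and note that the
limit has no fixed discontinuities.

For maxima, put $\Lambda_{n,k}(j)=\lambda\{x:F_n(x,j)>1/k\}$. If
$n\delta\geq1$ and $\Lambda_{n,k}(j)>2/\delta$, then
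$\P\{S_n(\delta,j)>1/k\}\geq1/2$. Hence
\[
  \P\{\Lambda_{n,k}(J)>2/\delta\}\leq2\P\{S_n(\delta,J)>1/k\}
  \leq2\E\min\big(1,k^p\|S_n(\delta)\|^p\big).
\]
By (T2), $\Lambda_{n,k}(J)$ is tight for each $k$. Choose $C_k\geq1$ with
$\sup_n\P\{\Lambda_{n,k}(J)>C_k\}\leq2^{-k}$, and let
\[
  \theta(y)=\sum_{k\geq1}2^{-k}C_k^{-1}\big(1-e^{-(y-1/k)_+}\big),
  \qquad y\geq0.
\]
This function is continuous and strictly increasing, and
$0\leq\theta(y)\leq\min(y,1)$. Put
\[
  K_n(j)=1+\int_0^\infty\theta(F_n(x,j))\dd x,\qquad
  G_n(x,j)=\theta(F_n(x,j))/K_n(j).
\]
Since $K_n\leq1+\sum_k2^{-k}\Lambda_{n,k}/C_k$, the variables $K_n(J)$ are
tight. Also $0\leq G_n\leq\min(F_n,1)$ and $\int G_n(x,j)\dd x\leq1$. Thus
Lemma~\ref{le:sample} applies. Denote its limit by $\tilde Z$, with
ingredients $\tilde L$ and $\tilde f$.

Now $\theta(S_n(t,j))$ equals $K_n(j)$ times the largest jump of
$\Sigma_n(\cdot,j)$ up to time $t$. The largest upward jump on $[0,t]$ is
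Skorokhod continuous at paths which do not jump at $t$. Therefore the
variables $\theta(S_n(t,J_k))$ converge jointly to $K(u_k)$ times the
largest upward jump of $\tilde Z_k$ on $[0,t]$. These limits are smaller
than $\theta(\infty)$ almost surely, because $S_n(1,J)$ is tight by (T1).
We may thus apply $\theta^{-1}$. The jumps of $\tilde Z$ are those of
$\tilde L$ and the values $\tilde f(x_i,u,v_i)$, and they occur at distinct
times. Hence the result has the form \eqref{eq:Zmax}, where $f$ and the
points defining $L$ are obtained from $\tilde f$ and the upward jumps of
$\tilde L$ by the map $y\mapsto\theta^{-1}(K(u)y_+)$.
\end{proof}

\subsection{Convergence of ranges}

Let $\Xi_n$ be the image of $\pi_n$ under $j\mapsto(Z_n(t,j))_{t\in Q}$,
and let $\Xi$ be the $\P'$-law of $(Z(t))_{t\in Q}$. Both are random
probability measures on $\R^Q$. The integral of a bounded continuous
function against either measure differs from its average over $m$ sampled
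paths by $O(m^{-1/2})$ in $L_2$, uniformly in $n$. Since
$\P\{N_J\geq1\}\to0$, Lemma~\ref{le:both} yields
\[
  \big((T_n(t))_{t\in Q},\Xi_n\big)\dto\big((\tau(t))_{t\in Q},\Xi\big).
\]
Choose a coupling in which this convergence is almost sure, and extend it
to the walks and to the common noise by regular conditional distributions.
The function $z\mapsto\sup_{t\in Q}|z(t)|^p$ is lower semicontinuous, and
its integrals against $\Xi_n$ are tight by \eqref{eq:UI}. Fatou's lemma
gives \eqref{eq:int}, so $Y$ is a L\'evy spiral. By \eqref{eq:UI} again,
each finite-dimensional marginal of $\Xi_n$ converges in probability to
that of $\Xi$ in the Wasserstein metric of order $p$.

Let $0=s_0<\dots<s_m$ be points of $Q$, and let $\nabla_l$ denote the
increment over $(s_{l-1},s_l]$. By disjointness of supports,
\[
  \Big\|\sum_lc_l\nabla_l(Z_n+V_n)\Big\|^p
  =\int\Big|\sum_lc_l\nabla_lz\Big|^p\Xi_n(\mathrm{d}z)
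  +\sum_l|c_l|^p\,\nabla_l\|V_n\|^p.
\]
By Lemma~\ref{le:split}, the right-hand side converges in probability to
$\|\sum_lc_l\nabla_lY\|^p$, and $Z_n+V_n$ may be replaced by $S_n$. This
proves (I), and (III) follows from Lemma~\ref{le:grid}.

For (II), take $s_l=l/m$. Choose a probability measure on
$D_n\times\Omega'$ with marginals $\pi_n$ and $\P'$ which induces an
optimal coupling of the laws of $(Z_n(s_l))_l$ and $(Z(s_l))_l$. It embeds
$L_p(\pi_n)$ and $L_p(\P')$ into one $L_p$-space, in which
$\max_l\|Z_n(s_l)-Z(s_l)\|\to0$ in probability. We use the first embedding
only for functions supported by $\{N_j=0\}$. Next, if $e,e'$ are nonzero
elements of two $L_p$-spaces, the isometries
$y\mapsto y\otimes e'/\|e'\|$ and $y'\mapsto(e/\|e\|)\otimes y'$ into the
$L_p$-space of the product measure place them at distance
$\big|\|e\|-\|e'\|\big|$. If one of them is zero, any embeddings do so.
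Apply this, for each $l$, to $\nabla_lV_n$ and
$\one_{(\tau(s_{l-1}),\tau(s_l)]}$, each in the $L_p$-space over its own
support. Send the remaining parts of the two spaces to separate summands,
and take the direct sum of all these maps. Under the resulting embeddings,
$\max_l\|S_n(s_l)-Y(s_l)\|\to0$ in probability. Statement (II) now follows
from \eqref{eq:grid} and its analogue for $Y$.

\subsection{The converse statement}\label{sec:converse}

Let $Y$ be a L\'evy spiral. Let $(u_k,Z_k)$, $k\geq1$, be copies of $(u,Z)$
with the same common noise and independent private noises. Let
$\zeta_{i,k}$ be the increment of $Z_k$ over $((i-1)/n,i/n]$ or, in the
maximum scheme, the largest value entering \eqref{eq:Zmax} during this
interval. Let $\tau_i$ be the increment of $\tau$ over the same interval.
Take independent uniform indices $I_i$ in $\{1,\dots,n^3\}$, and put
\[
  X_{n,i}=\big(n^{-1/p}\zeta_{i,1},\dots,n^{-1/p}\zeta_{i,n},\;
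  \tau_i^{1/p}e_{I_i}\big)\in\R^n\times\R^{n^3},\qquad i\leq n,
\]
where $(e_j)$ is the standard basis. Given $(u_k)$, these vectors are
i.i.d. With probability at least $1-1/n$, the indices $I_1,\dots,I_n$ are
distinct. In this case
\[
  \Big\|\sum_lc_l\nabla_lS_n\Big\|^p
  =\frac1n\sum_{k\leq n}\Big|\sum_lc_l\nabla_lZ_k\Big|^p
  +\sum_l|c_l|^p\,\nabla_l\tau,
\]
where the times on the right are rounded down to multiples of $1/n$. Apply
the strong law of large numbers conditionally on the common noise. The
rounding has no effect in the limit, since, for $t\in Q$, \eqref{eq:int}
and the absence of fixed jumps give
\[
  \lim_{\delta\downarrow0}\lim_{n\to\infty}\frac1n\sum_{k\leq n}
  \sup_{|s-t|\leq\delta}|Z_k(s)-Z_k(t)|^p
  =\lim_{\delta\downarrow0}\E'\sup_{|s-t|\leq\delta}|Z(s)-Z(t)|^p=0
\]
almost surely. The same law of large numbers applies to the bound
\[
  \sup_{t\leq\delta}\|S_n(t)\|^p\leq\frac1n\sum_{k\leq n}
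  \sup_{t\leq\delta}|Z_k(t)|^p+\tau(\delta).
\]
It suffices to consider rational $c_l$ and $\delta$. By Fubini's theorem we
can fix a sequence $(u_k)$ for which these countably many laws of large
numbers hold almost surely. The resulting walks have i.i.d.\ steps and
satisfy (T1), (T2) and (I), hence also (III).

It remains to adjust the dimension. Denote the walks just constructed by
$S'_m$, with generic step $X'_m$. Choose $m=m(n)\leq n$ tending to infinity
so slowly that, for large $n$, the dimension of $X'_m$ is at most $d(n)$.
Let $X_n$ be $X'_m$, padded with zeros, with probability $m/n$, and zero
otherwise. Then $S_n(t)=S'_m(\theta_n(t))$, where the time change
$\theta_n$ is independent of $S'_m$ and $\theta_n(t)\to t$ in probability.
Conditions (T1) and (T2) are inherited, and $\|S_n(t)-S'_m(t)\|\to0$ in
probability by (T2) and \eqref{eq:star}. This completes the proof of
Theorem~\ref{th:finite}.\qed

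\subsection{Proof of Corollary~\ref{cor}}

(i) By \eqref{eq:MS}, tightness of $\|S_n(1)\|$ is equivalent to (T1).

(ii) Given a L\'evy spiral, let $A(t)=\E'[Z(t)\mid u]\in L_2[0,1]$. For
fixed common noise and fixed $u$, the process $Z$ has independent
increments. Hence the increments of $Z-A$ over disjoint intervals are
orthogonal in $L_2(\P')$ to each other and to all functions of $u$. With
$\tau'(t)=\tau(t)+\|Z(t)-A(t)\|^2$, we obtain
\[
  \|Y(t)-Y(s)\|^2=\|A(t)-A(s)\|^2+\tau'(t)-\tau'(s),\qquad s\leq t.
\]
The increment of $(A,\tau')$ over $(s,t]$ is a fixed function of $t-s$ and
of the common noise on $(s,t]$ shifted to the origin. Thus $(A,\tau')$ is a
L\'evy process. For the converse, repeat Section~\ref{sec:converse} with
the first $n$ coordinates of $A$ in place of $n^{-1/p}(Z_1,\dots,Z_n)$.

(iii) Suppose that $\|Y(1)\|\leq D$ almost surely. Then $\tau(1)$ is
bounded, so $h=0$ almost everywhere. Let $E_0$ be a set with
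$0<\nu(E_0)<\infty$, and write
$Z(1)=Z^0+\sum_{x_i\in E_0}f(x_i,u,v_i)$. The norm of $Z^0$ in $L_p(\P')$
is independent of the points with marks in $E_0$. Conditioning on their
absence gives $\|Z^0\|\leq D$ almost surely. Conditioning on their number
being $k$ then gives
\[
  \E\E'\Big|\sum_{i\leq k}f(x_i,u,v_i)\Big|^p\leq(2D)^p,\qquad k\geq1,
\]
where the $x_i$ are i.i.d.\ with law proportional to $\nu$ on $E_0$. Given
$u$, this is a sum of i.i.d.\ variables, whose $p$th moment tends to
infinity unless they vanish. By Fatou's lemma, $f=0$ almost everywhere.
Finally, a bounded Gaussian vector is constant, so $\sigma=0$. Thus $Z=L$
and $\tau(t)=ct$. All such spirals occur by Theorem~\ref{th:finite}.

(iv) For a non-random limit, \eqref{eq:small} implies
$\rho(s,t)\leq C|t-s|^{1/q}$, so its Hausdorff dimension is at most $q$.
The space in (iv) has dimension $1/H$, whence $H\geq1/q$. Conversely, a
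linear $L$ gives $H=1$, and a drift of $\tau$ gives $H=1/p$. If
$1/2\leq H<1/p$, take for $L$ a symmetric $1/H$-stable process. If
$1/p<H<1$, take $L(t)=(e^aa^{-1-pH})^{1/p}\Pi(at)$, where $\Pi$ is a
standard Poisson process and $a$ is an independent standard exponential
variable. Then
$\E'L(t)^p=t^{pH}\int_0^\infty\E\Pi(a)^p\,a^{-1-pH}\dd a$, and the integral
is finite because $1<pH<p$.\qed

\section{Proof of Theorem~\ref{th:infty}}\label{sec:infty}

\subsection{Tightness and L\'evy seminorms}

\begin{proof}[Proof of \textup{(I)}]
Conditions (T1) and (T2) are sufficient by Lemma~\ref{le:grid}. Suppose
that the ranges are tight, so that (T1) holds, but (T2) fails. By
\eqref{eq:MS}, along a subsequence there are $\delta_n\to0$ with
$\P\{\|S_n(\delta_n)\|>\eps\}>\eps$ for some $\eps>0$. Let
$\Theta_1,\Theta_2,\dots$ be the sums over successive blocks of
$\lfloor n\delta_n\rfloor$ steps. For some $M$, with probability at least
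$1/2$, the set $\bK_n$ is covered by $M$ balls of radius $\eps/8$. The
differences of its points then lie in $M^2$ balls of radius $\eps/4$.
Choose $m$ such that, with probability at least $3/4$, more than $M^2$ of
$\Theta_1,\dots,\Theta_m$ have norm greater than $\eps$. By the pigeonhole
principle, for large $n$,
\[
  \P\{\|\Theta_1\|>\eps,\ \|\Theta_1-\Theta_2\|\leq\eps/2\}\geq1/(4m^2).
\]
Fixing a suitable value of $\Theta_1$, we find a non-random coordinate in
which $\Theta_2$ exceeds $\eps/2$ in absolute value with probability at
least $1/(4m^2)$. This contradicts \eqref{eq:small} for the real random
walks given by these coordinates.
\end{proof}

\begin{proof}[Proof of \textup{(II)}]
Let $\sG_0$ be the countable set of rational-valued functions in $\sG$. By
(T1), along a subsequence the norms $\|S_n[g]\|$, $g\in\sG_0$, converge
jointly. The limit extends to a seminorm $\sN$ on $\sG$, and the
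convergence extends by the triangle inequality. Property (b) is inherited
from the walks, and (c) follows from (T2). The sums $S_n[\one_{((i-1)/m,
i/m]}]$, $i\geq1$, become i.i.d.\ after removing at most one step from
each. A single step tends to zero in probability, so (a) holds. The ranges
converge by Lemma~\ref{le:grid}.

Conversely, let $\sN$ be a L\'evy seminorm. Fix $n$, and put $k=n^2$ and
$g_i=\one_{((i-1)/n,i/n]}$. Each tuple $\mathbf{i}=(i_1,\dots,i_k)$ defines
the random seminorm $\sN_{\mathbf{i}}(c)=\sN(\sum_lc_lg_{i_l})$ on $\R^k$.
Give such seminorms the uniform metric on $[-1,1]^k$. By (a) and (b), all
tuples with distinct entries give the same law $\mu$, and disjoint tuples
give independent seminorms. By Chebyshev's inequality, the empirical
distribution of $\sN_{\mathbf{i}}$, $\mathbf{i}\in\{1,\dots,M\}^k$,
converges weakly in probability to $\mu$ as $M\to\infty$. Fix $M$ and a
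realisation of $\sN$ for which the Prokhorov distance is less than $1/n$.
Let $X_n$ be uniform on $\{g_1,\dots,g_M\}$ in the span of these functions,
equipped with the chosen realisation. Using finitely many linear
functionals of norm at most one, map this space into some $\ell_\infty^d$
so that the norms of all $\sum_{l\leq k}c_lg_{i_l}$ with $|c_l|\leq1$
change by at most $1/n$.

The resulting walk can be coupled with $\sN$ so that, with probability at
least $1-1/n$,
\begin{equation}\label{eq:couple}
  \sup_{c\in[-1,1]^k}\bigg|\Big\|\sum_{i\leq k}c_iX_{n,i}\Big\|
  -\sN\Big(\sum_{i\leq k}c_ig_i\Big)\bigg|\leq\frac2n.
\end{equation}
By (a) and (c), $\sN(g-\sum_ig(i/n)g_i)\to0$ in probability for $g\in\sG$.
Hence $\|S_n[g]\|$ converges jointly to $\sN(g)$. Conditions (T1) and (T2)
follow from (c) and \eqref{eq:MS}. The dimension is adjusted as in
Section~\ref{sec:converse}.
\end{proof}

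\subsection{Walks with small steps}

We now prove (III). First let $\sN$ be a L\'evy seminorm of the form
\eqref{eq:sup}. For $g=\one_{(0,1]}$, sublinearity shows that one of
$\Phi_k(g)$ and $\Phi_k(-g)$ is nonnegative. Hence
$\P\{\sN(g)>s\}\geq\P\{B_k(1)>s\}$, and so $\sup_kc_{kk}<\infty$. The
variable $\sN(\one_{(0,1/n]})$ is thus a supremum of Gaussian variables
with variances at most $C/n$, and its median tends to zero by (c). Gaussian
concentration gives $n\P\{\sN(\one_{(0,1/n]})>\eps\}\to0$. By
\eqref{eq:couple}, the largest step of the walks constructed above tends to
zero in probability.

Conversely, let $\sN$ be a limit as in (II) of walks whose largest step
tends to zero in probability. After truncation we may assume that
$\|X_n\|\leq\eps_n$ with $\eps_n\to0$. By Lemma~\ref{le:HJ}, all moments of
$\|S_n[g]\|$ are bounded in $n$, and $\|\E X_n\|\leq C/n$. Below, $C$ may
depend on $g$.

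\emph{Step 1: a compact index set.} Let $\mathcal{Y}_n$ consist of the
coordinate functionals and their negatives, with the pseudometric
$\mathsf{d}_n(y,y')=(n\operatorname{Var}(y-y')(X_n))^{1/2}$. Suppose that
infinitely many $\mathcal{Y}_n$ contain $M$ points at mutual distances at
least $\eps$. By Lindeberg's theorem, the values of these functionals at
$S_n(1)-\E S_n(1)$ converge along a subsequence to a Gaussian vector, whose
expected maximum is at most $C$. Sudakov's inequality
\cite[Theorem~3.18]{LT} gives $\eps\sqrt{\log M}\leq C$.

Listing finer and finer nets, we can therefore choose
$y_{n,k}\in\mathcal{Y}_n$ such that, for each $\eps>0$, a fixed finite
number of them form an $\eps$-net for all large $n$. Along a subsequence,
\[
  n\operatorname{Cov}\big(y_{n,k}(X_n),y_{n,l}(X_n)\big)
  \to\langle a_k,a_l\rangle
\]
for some $a_k\in\ell_2$. The closure $A$ of $\{a_k\}$ is compact. Let
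$k_n\to\infty$ so slowly that the covariances with $k,l\leq k_n$ converge
uniformly. Put $\alpha_n(y)=a_k$, where $k\leq k_n$ minimises
$\mathsf{d}_n(y,y_{n,k})$. Then, for each $k$,
\begin{equation}\label{eq:alpha}
  \max_{y\in\mathcal{Y}_n}
  \big|\mathsf{d}_n(y,y_{n,k})-\|\alpha_n(y)-a_k\|_2\big|\to0.
\end{equation}

By a \emph{ball} we mean a set $O=\{a\in A:\|a-a_k\|_2<\varrho\}$ with
rational $\varrho>0$. There are countably many balls, and $A$ is one of
them. For large $n$, define
\[
  \Psi_n(O,g)=\max\{y(S_n[g]):\alpha_n(y)\in O\}.
\]
Pass to a subsequence along which, jointly for all $O$, $k$ and
$g\in\sG_0$,
\[
  \E\Psi_n(O,g)\to\Phi(O,g),\quad \Psi_n(O,g)\dto\Psi(O,g),\quad
  y_{n,k}(S_n[g]-\E S_n[g])\dto W(a_k,g).
\]
Then $\Psi(A,\cdot)$ is a version of $\sN$. The field $W$ is centred
Gaussian with covariance $\langle a,a'\rangle\int gg'\dd\lambda$, and we
extend it to all $a\in A$ by continuity in $L_2$. Each $\Phi(O,\cdot)$ is
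sublinear and invariant under rearrangements, since single steps are
bounded by $\eps_n$. Moreover, $|\Phi(O,g)|\leq C$, and $\Phi(O,g)$
increases with $O$. Hence
\[
  \Phi_a(g)=\inf_{O\ni a}\Phi(O,g),\qquad a\in A,
\]
is the limit of $\Phi(O,g)$ along any sequence of balls which contain $a$
and have radii tending to zero. In particular, $\Phi_a$ extends to a
sublinear functional on $\sG$ invariant under rearrangements.

\emph{Step 2: concentration on a ball.} Let $O$ have centre $a_k$ and
radius $\varrho$. Apply Theorem~\ref{th:conc} to the independent vectors
$g(i/n)X_{n,i}$ and the functionals $y-y_{n,k}$ with $\alpha_n(y)\in O$.
Here $U\leq C\eps_n$. By symmetrisation and the contraction principle
\cite[Theorem~4.12]{LT}, with independent random signs $\epsilon'_i$,
\[
  V\leq\max_{\alpha_n(y)\in O}\sum_ig(i/n)^2\,\E\big((y-y_{n,k})(X_n)\big)^2
  +C\eps_n\E\Big\|\sum_i\epsilon'_ig(i/n)X_{n,i}\Big\|.
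\]
The last expectation is bounded: given the signs, the sum is a combination
of a bounded number of sums of at most $n$ i.i.d.\ steps. By
\eqref{eq:alpha} and $\|\E X_n\|\leq C/n$, we get
$\limsup_nV\leq C\varrho^2$. Let $n\to\infty$ in Theorem~\ref{th:conc}, and
note that $W(a,g)-W(a_k,g)$ has variance at most $C\varrho^2$ for $a\in O$.
We obtain, for every fixed $a\in O$ and $s>0$,
\begin{equation}\label{eq:subg}
  \P\big\{|\Psi(O,g)-W(a,g)-\Phi(O,g)|>s\varrho\big\}\leq Ce^{-s^2/C},
\end{equation}
where $C$ does not depend on $O$ or $a$. Since $\sN(g)\geq\Psi(O,g)$,
shrinking $O$ to $a$ gives
\begin{equation}\label{eq:lower}
  \sN(g)\geq W(a,g)+\Phi_a(g)\quad\text{almost surely, for each }a\in A.
\end{equation}

\emph{Step 3: countably many points suffice.} We have
$\E\sup_kW(a_k,\one_{(0,1]})<\infty$. By Theorem~\ref{th:MM}, there are
sets $A_m\subset\{a_k\}$ of at most $2^{2^m}$ points such that
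$\sum_m2^{m/2}\operatorname{dist}(a,A_m)$ is bounded on $\{a_k\}$. By
Fatou's lemma it is bounded on $A$. Let $\mathcal{O}_m$ be the family of
balls with centres in $A_m$ and radii $1,2^{-1},\dots,2^{-m}$. For each
$a\in A$ and all large $m$, there is a ball $O_m(a)\in\mathcal{O}_m$
containing $a$, with radius
$\varrho_m(a)\leq2\operatorname{dist}(a,A_m)+2^{-m}$. Thus
$2^{m/2}\varrho_m(a)\to0$.

Fix $g\in\sG_0$. For $O\in\mathcal{O}_m$, choose a non-random point
$a(O,m)\in O$ with $\Phi_{a(O,m)}(g)\geq\sup_{a\in O}\Phi_a(g)-1/m$. If
$C'$ is large, \eqref{eq:subg} and the Borel--Cantelli lemma show that,
almost surely, for all large $m$ and each $O\in\mathcal{O}_m$, of radius
$\varrho$ say,
\begin{equation}\label{eq:BC}
  \Psi(O,g)\leq W(a(O,m),g)+\Phi(O,g)+C'2^{m/2}\varrho.
\end{equation}
Almost surely, for every finite cover of $A$ by balls, $\sN(g)$ is the
maximum of $\Psi(O,g)$ over the cover, because this holds before passing to
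the limit. By compactness there is a random point $a^*\in A$ such that
$\Psi(O,g)=\sN(g)$ for all balls $O\ni a^*$. Put $O_m=O_m(a^*)$ and
$a'_m=a(O_m,m)$. Then \eqref{eq:BC} yields
\[
  \sN(g)\leq W(a'_m,g)+\Phi_{a'_m}(g)
  +\big(\Phi(O_m,g)-\Phi_{a^*}(g)\big)+\frac1m+C'2^{m/2}\varrho_m(a^*).
\]
The last three terms tend to zero. Let $A'$ be the non-random countable set
of all points $a(O,m)$, for all $g\in\sG_0$. Together with
\eqref{eq:lower}, we have shown that almost surely
\[
  \sN(g)=\sup_{a\in A'}\big(W(a,g)+\Phi_a(g)\big),\qquad g\in\sG_0.
\]
Both sides are sublinear, hence finite and continuous on each
finite-dimensional space of step functions with given breakpoints. The
identity therefore extends to $\sG$. This is \eqref{eq:sup}, with the
Brownian motions $t\mapsto W(a,\one_{(0,t]})$, $a\in A'$.\qed

\section{Examples}\label{sec:examples}

Throughout this section $d(n)\to\infty$.

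\subsection{Finite $p$}

\begin{example}[Known limits]
If $Z=0$ and $c=0$, then $\bY$ is isometric to the closed range of the
crinkled subordinator of \cite{KMR,JM}. If $Z=L$ is a Brownian motion and
$\tau=0$, we obtain a multiple of the Wiener spiral, as in \cite{KM,Jin}.
If $L$ is linear, $f$ does not depend on $v$, there are finitely many types
$u$, and $\tau=0$, then $Y$ is a finite-dimensional L\'evy process.
\end{example}

\begin{example}[Rotationally invariant stable steps]
Let $\varsigma$ be a stable subordinator with L\'evy measure $\nu$, and let
$X_n=d^{-1/p}\varsigma(1/n)^{1/2}(g_1,\dots,g_d)$ with independent standard
normal $g_j$. The coordinates of $S_n(t)$ can be realised as
$d^{-1/p}B_j(\varsigma(\nt/n))$ with independent Brownian motions $B_j$.
The law of large numbers, applied as in Section~\ref{sec:converse}, gives
the limit
\[
  \rho(s,t)=(\E|g_1|^p)^{1/p}\,|\varsigma(t)-\varsigma(s)|^{1/2}.
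\]
Here $f(x,u,v)$ is $x^{1/2}$ times the standard normal quantile of $v$, and
$\tau=0$. The steps are heavy-tailed, but for every $p$ the lengths of the
jumps add in squares. For a crinkled subordinator in $\ell_p$ they add in
$p$th powers.
\end{example}

\begin{example}[Logistic maxima]
Let $\alpha>1$, let $\varsigma$ be a $1/\alpha$-stable subordinator, and
let $\eta_j$ be independent with $\P\{\eta_j\leq y\}=\exp(-y^{-\alpha})$.
The vector $\varsigma(1)^{1/\alpha}(\eta_1,\dots,\eta_d)$ has the logistic
max-stable law. Its maxima are treated in \cite[Section~4.2]{JM} for
$p=\infty$. It is also shown there that, with the same normalisation, the
regular variation condition fails for $p\leq\alpha$.

Let $1\leq p<\alpha$, and normalise by $nd^{1/p}$ instead. The coordinates
of the maximum are $d^{-1/p}M_j(\varsigma(\nt/n))$, where the $M_j$ are
independent extremal processes with $\P\{M_j(s)\leq y\}=\exp(-sy^{-\alpha})$.
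By the same law of large numbers, the limit is the spiral \eqref{eq:Zmax}
with $L=0$, $\tau=0$ and $f(x,u,v)=(-x/\log v)^{1/\alpha}$, where $\nu$ is
the L\'evy measure of $\varsigma$. For $p=1$ it is isometric to a subset of
the line, since
\[
  \rho(s,t)=\Gamma(1-1/\alpha)\,
  \big|\varsigma(t)^{1/\alpha}-\varsigma(s)^{1/\alpha}\big|.
\]
\end{example}

\subsection{The maximum norm}

\begin{example}[A common factor]
Let $X_n$ have coordinates $n^{-1/2}(g_0+g_j/\sqrt{2\log d})$, where the
$g_j$ are independent standard normal. The asymptotics of Gaussian maxima
give $\sN(g)=|\int g\dd B|+\|g\|_{L_2}$ for a standard Brownian motion $B$.
This is \eqref{eq:sup} with two terms, and the limiting metric is
$|B(t)-B(s)|+|t-s|^{1/2}$.
\end{example}

\begin{example}[Interacting jumps]
Take a quasirandom sequence of graphs with edge density $1/2$, and index
the coordinates by the edges. With probability $1/n$, let $X_n$ be the
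indicator of the edges at a uniformly chosen vertex, and otherwise let
$X_n=0$. The limit is
\[
  \sN(g)=\max\Big(\max_i|g(t_i)|,\ \max_{i\sim k}|g(t_i)+g(t_k)|\Big),
\]
where $\{t_i\}$ is a standard Poisson process and the relations $i\sim k$
are decided by independent fair coins. Thus, for $p=\infty$, the limit may
carry independent randomness for each pair of jumps. By
Theorem~\ref{th:finite}, one mark for each jump is always enough when $p$
is finite.
\end{example}

\appendix

\section{Two elementary lemmas}

\begin{lemma}\label{le:slow}
Let $B_n$ be uniformly bounded nondecreasing functions on a half-line
$[b_0,\infty)$. Along a subsequence, there are $b_n\to\infty$ with
$\lim_{b\to\infty}\limsup_n(B_n(b_n)-B_n(b))=0$.
\end{lemma}
\begin{proof}
Arrange that $B_n(k)\to B(k)$ for all integers $k\geq b_0$. Let the
integers $b_n$ tend to infinity so slowly that $B_n(b_n)-B(b_n)\to0$. Then
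$B_n(b_n)\to\sup_kB(k)$.
\end{proof}

\begin{lemma}\label{le:sparse}
Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ and nonnegative, let $N$ be the
number of nonzero ones, and suppose that $\E N\leq K$. For $p\geq1$ there
is $C=C(p,K)$ such that
\[
  \E\Big(\sum_i\zeta_i\Big)^p\leq Cn\E\zeta_1^p,\qquad
  \E\one_{N\geq2}\Big(\sum_i\zeta_i\Big)^p\leq C\,\E N\cdot n\E\zeta_1^p.
\]
\end{lemma}
\begin{proof}
We have $(\sum_i\zeta_i)^p\leq N^{p-1}\sum_i\zeta_i^p$. On
$\{\zeta_1\neq0\}$, $N=1+N'$, where $N'$ is binomial and independent of
$\zeta_1$. It remains to note that $\E(1+N')^{p-1}\leq C$ and
\[
  \E\one_{N'\geq1}(1+N')^{p-1}\leq\E N'(1+N')^{p-1}
  \leq\E N\cdot\E(2+N)^{p-1}.\qedhere
\]
\end{proof}

\section{Quoted results}

For $1\leq p<\infty$, the space $\ell_p$ has cotype $q=\max(p,2)$, see
\cite[Section~9.2]{LT}. Thus independent centred random vectors in $\ell_p$
satisfy
\begin{equation}\label{eq:cotype}
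  \sum_l\E\|\Theta_l\|^q\leq C_p\,\E\Big\|\sum_l\Theta_l\Big\|^q.
\end{equation}
Montgomery-Smith \cite{MS} proved that there is a universal constant $C_0$
such that i.i.d.\ random vectors in any Banach space satisfy
\begin{equation}\label{eq:MS}
  \P\Big\{\max_{k\leq n}\|\Theta_1+\dots+\Theta_k\|>s\Big\}
  \leq C_0\,\P\{\|\Theta_1+\dots+\Theta_n\|>s/C_0\}.
\end{equation}

\begin{theorem}[Aldous--Hoover; {\cite{Aldous}, \cite[Chapter~7]{Kal05}}]
\label{th:AH}
Let $(A_{ik})_{i,k\geq1}$ be a random array with values in a Polish space.
Suppose that its law is invariant under separate permutations of rows and
columns, and that it is dissociated, that is, subarrays sharing no row and
no column are independent. Then it has the law of
$(\phi(x_i,u_k,v_{ik}))_{i,k\geq1}$ for a measurable function $\phi$ and
independent uniform variables $x_i,u_k,v_{ik}$.
\end{theorem}

\begin{theorem}[Skorokhod; {\cite[Theorem~16.14]{Kal02}}]\label{th:Sk}
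If $S_n$ are random walks \eqref{eq:sum} in a fixed space $\R^m$ and
$S_n(1)\dto L(1)$ for a L\'evy process $L$, then $S_n\dto L$ in the
Skorokhod topology.
\end{theorem}

\begin{theorem}[Talagrand; {\cite[Theorem~1.4]{Tal96}}]\label{th:conc}
Let $\Theta_1,\dots,\Theta_n$ be independent, and let $\mathcal{F}$ be a
countable family of measurable functions bounded in absolute value by $U$.
Put $\Psi=\sup_{f\in\mathcal{F}}\sum_if(\Theta_i)$, and let
$V=\E\sup_{f\in\mathcal{F}}\sum_if(\Theta_i)^2$. Then, with a universal
constant $C_0$,
\[
  \P\{|\Psi-\E\Psi|\geq s\}\leq
  C_0\exp\Big(-\frac{s}{C_0U}\log\Big(1+\frac{sU}{V}\Big)\Big),\qquad s>0.
\]
\end{theorem}

\begin{theorem}[Talagrand; {\cite[Theorem~2.4.1]{Tal14}}]\label{th:MM}
Let $A\subset\ell_2$ be countable, and let $W$ be a centred Gaussian
process on $A$ with covariance $\langle a,a'\rangle$. There are sets
$A_m\subset A$ of at most $2^{2^m}$ points such that, with a universal
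constant $C_0$,
\[
  \sup_{a\in A}\sum_{m\geq0}2^{m/2}\operatorname{dist}(a,A_m)
  \leq C_0\,\E\sup_{a\in A}W(a).
\]
\end{theorem}

\end{document}
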